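\documentclass[10pt,a4paper,leqno]{article}
\usepackage{amsmath,amssymb}

\title{\sc Alien calculus for nonlinear $q$-difference equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\sq{\sigma_q}
\def\C{{\mathbf C}}
\def\Q{{\mathbf Q}}
\def\Z{{\mathbf Z}}
\def\N{{\mathbf N}}
\def\Kf{{\hat K}}
\def\HH{{\mathcal H}}
\def\NN{{\mathcal N}}
\def\QQ{{\mathcal Q}}
\def\SS{{\mathcal S}}
\def\VV{{\mathcal V}}
\def\GG{{\mathcal G}}
\def\Bd{{\mathcal B_\delta}}
\def\val{\operatorname{val}}
\def\cl#1{\langle #1\rangle}
\def\Pr{\noindent\textsl{Proof. - }}
\def\fin{\hfill$\Box$\medskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\maketitle

\bigskip\hrule\bigskip

\begin{abstract}
{\small For $|q|>1$, every formal solution of an analytic $q$-difference
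equation, linear or not, is a convergent function of finitely many
explicit series, taken from one universal list. These series solve linear
equations, and there is no analytic relation between them. We deduce an
alien calculus on the field of all formal solutions, a nonlinear density
theorem, a $q$-analogue of Artin approximation, and the independence of
divergent solutions attached to different values of $q$.}
\end{abstract}

\bigskip\hrule

\section{Introduction}

The subject of this paper is the divergence of the formal solutions of
\begin{equation}\label{eq:main}
F\bigl(z,y(z),y(qz),\ldots,y(q^nz)\bigr)=0,\qquad |q|>1,
\end{equation}
where $F$ is \emph{any} nonzero analytic germ. Our aim is to describe all
these solutions at once, together with all the analytic relations between
them, and to find the operators which measure their divergence.

The differential case will serve as a guide, and only as a guide. There,
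\'Ecalle's alien derivations \cite{Ec} act on the divergent series
themselves. They are read on the singularities of the Borel transform, they
obey the chain rule, and they generate a free Lie algebra. For a linear
equation they act through a finite dimensional Lie algebra, that of the
Galois group. For a nonlinear equation, already for a saddle-node, they act
in general through infinitely many vector fields, and one does not expect
the solutions to be expressible by those of linear equations.

For \emph{linear} $q$-difference equations, Ramis and Sauloy obtained
$q$-alien derivations in \cite{RS1}, as residues of Stokes operators. They
proved a density theorem in \cite{RS2} and a freeness theorem in
\cite{RS3}; Sauloy \cite{Sa2} then removed the hypothesis of integral
slopes. These derivations are endomorphisms of a fiber functor. The first
problem at the end of \cite{RS1} asks for \emph{unpointed} alien
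derivations, acting on power series in \'Ecalle's manner and attached to the
singularities in the $q$-Borel planes. For \emph{nonlinear} equations, the
closest results known to us concern the size of the coefficients: the
$q$-Gevrey estimates of Zhang \cite{Zh}, and the asymptotic analysis of
algebraic equations in \cite{BCFM}.

We shall see that the analogy with differential equations breaks down here:
\emph{nonlinear $q$-difference equations produce no divergence that linear
ones do not already produce}. There are three steps.

The first step is a linearization. The shifts of a solution of
(\ref{eq:main}) generate, under convergent operations, a field. We prove
that this field is also generated by solutions of linear equations (theorem
\ref{thm:lin}). We also prove that algebraically independent solutions of
linear equations are analytically independent (theorem \ref{thm:alg}).

The second step provides generators. Call \emph{letter} a triple
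$a=(\delta,c,k)$ with $\delta\in\Q_{>0}$, $c\in\C$,
$1\le|c|<|q|^\delta$ and $k\in\N$. To a word $w=a_1\cdots a_r$ attach the
multiple Tschakaloff series
\begin{equation}\label{eq:T}
T_w(z)=\sum_{0\le n_1<\cdots<n_r}\ \prod_{j=1}^r
n_j^{k_j}\,c_j^{n_j}\,q^{\delta_jn_j(n_j-1)/2}\,z^{\delta_jn_j}
\qquad(0^0=1,\ T_\emptyset=1).
\end{equation}
Our main result (theorem \ref{thm:main}) is that \emph{every formal solution
of every equation (\ref{eq:main}) is, in exactly one way, a convergent
function of $z$ and of finitely many $T_w$ with $w$ a Lyndon word}.
Convergent functions are taken in the sense of section \ref{ss:germs}: one
may ramify, subtract convergent series and divide by powers of $z$. For
instance, the solution of $y(z)=1+z\,y(qz)^2$, which counts binary trees by
path length, is a convergent function of $z$ and of
$\sum2^nq^{n(n-1)/2}z^n$.

The last step is the alien calculus. To each letter $a$ corresponds a
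derivation $\Delta_a$ of the field of all formal solutions. These
derivations obey the chain rule, generate a free Lie algebra, and detect all
analytic relations; in particular a solution converges if and only if they
all kill it (theorem \ref{thm:alien}). At the first level where a solution
diverges, its $q$-Borel transform is meromorphic in the whole plane, and the
polar parts are given by the $\Delta_a$ (theorem \ref{thm:borel}).

Two applications follow. Any system of analytic $q$-difference equations
which has a formal solution has one built from the $T_w$, as close to it as
one wishes (theorem \ref{thm:artin}); this is a counterpart of the theorems
of Artin \cite{Ar} and of Denef and Lipshitz \cite{DL}. Divergent solutions
of nonlinear equations for any number of pairwise independent $q$'s, and of
a differential equation, are analytically independent (theorem
\ref{thm:indep}). The theorems of this type in \cite{Ra,BB,ADHW} concern two
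operators over $\C(z)$; unlike ours, they also apply to convergent series.

Several ideas are borrowed. For one unknown and an equation of order one,
the linearization amounts to the normal form of the germs defining Enoki
surfaces, due to Dloussky, Kohler and Favre \cite{DK,Fa}; Ruggiero \cite{Ru}
gave partial normal forms in higher dimension. Theorem \ref{thm:basis} is a
concrete dual form of the freeness theorem of \cite{RS3,Sa2}. We prove it
directly, by the argument customary for iterated integrals and harmonic sums
(see \cite{Ma} for the latter), and the $T_w$ play the part of \'Ecalle's
resurgence monomials. The use of differentials to control dependence goes
back to Ax \cite{Ax}. Lemma \ref{lem:chain} imitates Borinsky's treatment of
factorially divergent series \cite{Bo}.

\section{Prerequisites (mostly from \cite{Sa1}, \cite{vdPR}, \cite{RS1} and
\cite{Ho})}

\subsection{General facts}

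\paragraph{Notations, general conventions.}
A determination of $\log q$ is chosen. We write
$K=\bigcup_\ell\C(\{z^{1/\ell}\})$ and
$\Kf=\bigcup_\ell\C((z^{1/\ell}))$, with the valuation $\val$ and the
automorphism $\sq z^\alpha=q^\alpha z^\alpha$. A series is
\emph{convergent} if it lies in $K$. ``Close'' refers to the valuation. We
write $y_{<N}$ for the sum of the terms of $y$ of degree $<N$, and
$y_{\ge N}=y-y_{<N}$.

\paragraph{Modules and levels.}
A \emph{module} is a vector space over $K$ or $\Kf$ with a bijective
semilinear map $\sq$. It is \emph{finite} if its dimension is. We use three
classical facts \cite{Sa1,vdPR,Ra}; for the third, see also
\cite[3.2]{RS1}.
\begin{itemize}
\item[(F1)] A finite module over $\Kf$ has a basis $x$ such that
$\sq^{-1}x=z^\delta Bx$, where
$\delta=\operatorname{diag}(\delta_1,\ldots,\delta_d)$ is rational and
$B\in GL_d(\C)$ commutes with $\delta$. We call the $\delta_i$ its
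\emph{levels}; up to sign they are the slopes. The levels of a submodule or
a quotient are among those of the module, and levels add in tensor products.
The levels of a module over $K$ are those of its extension to $\Kf$.
\item[(F2)] A finite module over $K$ has a basis $x_1,\ldots,x_d$ such that
$(1-c_iz^{\mu_i}\sq)x_i\in\sum_{j<i}Kx_j$ for some $c_i\in\C^*$,
$\mu_i\in\Q$.
\item[(F3)] The operator $1-cz^\delta\sq$ on $K$ is bijective if $\delta<0$,
or if $\delta=0$ and $c\notin q^\Q$. The image of $1-\sq$ consists of the
series without constant term. If $\delta>0$, the operator is injective, and
the $z^\alpha$ with $\alpha$ in any given half-open real interval of length
$\delta$ span a complement of its image. This also holds with a fixed
ramification index.
\end{itemize}
A series is \emph{holonomic} if it lies in a finite $K$-submodule of $\Kf$,
that is, if it solves a nonzero linear equation over $K$. Holonomic series
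form a $K$-algebra $\HH$.

\paragraph{Words.}
The letters form a commutative semigroup for the law
$[aa']=(\delta+\delta',cc',k+k')$. We call $\delta$ the \emph{level} of $a$.
Let $\QQ$ be the $\C$-vector space with basis the words, endowed with the
quasi-shuffle product
$$
au*bv=a(u*bv)+b(au*v)+[ab](u*v).
$$
This is the rule for multiplying nested sums, so that $w\mapsto T_w$ is a
morphism of algebras $T:\QQ\to\Kf$. For a nonempty word $w$ of length $|w|$,
let $[w]$ be the product of its letters, and put
$$
\pi(w)=\frac{(-1)^{|w|-1}}{|w|}\,[w],\qquad
\log w=\sum_{w=w_1\cdots w_s}\pi(w_1)\cdots\pi(w_s).
$$
By Hoffman's theorem \cite{Ho}, $\log$ is an isomorphism from $\QQ$ to the
shuffle algebra. Its inverse $\exp$ is given by the same formula with the
coefficient $1/|w|!$ in $\pi$.

Fix a total order on the letters. The following facts are in \cite{Re}. The
shuffle algebra is the polynomial algebra on the Lyndon words. The operators
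$\partial_a$ which delete a last letter equal to $a$, and kill the other
words, are derivations of it. They generate a free Lie algebra. No nonzero
combination of Lyndon words of length $r$ is killed by all the Lie elements
of degree $r$.

Since $w$ and $\log w$ differ by shorter words, $\QQ$ too is the polynomial
algebra on the Lyndon words. It carries the derivations
$\Delta_a=\exp\circ\,\partial_a\circ\log$, explicitly:
\begin{equation}\label{eq:Delta}
\Delta_aw=\sum_{w=w'w'',\ [w'']=a}\frac{(-1)^{|w''|-1}}{|w''|}\,w'.
\end{equation}

\subsection{Analytic dependence}\label{ss:germs}

\paragraph{Germs at a formal series.}
A \emph{germ at} $y\in\Kf^m$ is a function of the form
$$
\Phi(Y)=z^{-\nu}F\bigl(z^{1/\ell},z^{-N}(Y-p)\bigr),\qquad
p\in K^m,\quad\val(y-p)>N,
$$
where $F$ is a convergent power series and $Y$ ranges over the ball
$\val(Y-p)>N$ of $\Kf^m$. Two germs are identified if they agree close to
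$y$. A germ takes convergent values at convergent points. It is determined
by these values, and also by its Taylor series at $y$, an element of
$\Kf[[Y-y]]$. Germs have partial derivatives $\partial_i\Phi$ and a Jacobian
matrix $\Phi'$ with respect to $Y$.

Taylor's formula shows that, for $N$ large and any $p\in K^m$ with
$\val(y-p)>N$,
\begin{equation}\label{eq:taylor}
\Phi(p+z^NU)=\Phi(p)+z^N\Phi'(p)\,U+z^{2N-\nu}R(z^{1/\ell},U),
\end{equation}
with $R$ convergent and $\nu$ independent of $N$ and $p$. It follows that
germs can be composed. The inverse function theorem holds too. Indeed, if
$\Phi'(y)\in GL_m(\Kf)$ and $N$ is large, then
$z^{-N}\Phi'(p)^{-1}(\Phi(p+z^NU)-\Phi(p))$ is a convergent series equal to
$U$ at $z=0$, and the ordinary theorem applies to it. Hence the implicit
function theorem holds as well.

For $S\subset\Kf$, let $\cl S$ be the set of all values $\Phi(y)$, where $y$
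is a finite family in $S$ and $\Phi$ a germ at $y$. This is a field
containing $K$, and $\cl{\cl S}=\cl S$. We say that $E$ is \emph{closed} if
$\cl E=E$. A family is \emph{analytically independent} if no nonzero germ at
a finite subfamily vanishes there.

\begin{lemma}\label{lem:exch}
If $y$ is analytically independent and $(y,x)$ is not, then $x\in\cl y$.
\end{lemma}
\Pr Write a nonzero relation as $F(z^{1/\ell},u,t)=0$, where $u$ and $t$ are
$y$ and $x$ recentered and rescaled. If all the derivatives of $F$ in its
last variable vanished at $(u,t)$, the series $F(z^{1/\ell},u,X)$ would be
zero. Each coefficient of $F$ in $X$ would then be a relation for $y$, so
$F=0$. Thus some derivative of $F$ is a relation whose own derivative in the
last variable does not vanish at $(u,t)$. The implicit function theorem
concludes. \fin

\paragraph{Differentials.}
By the lemma, any independent family in a closed field $E$ extends to an
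\emph{analytic basis}, that is, an independent family $t$ with $E=\cl t$.
Every element of $E$ is then $\Phi(t)$ for a unique germ $\Phi$, involving
finitely many variables.

An \emph{analytic derivation} is a map $D$ from $E$ to a $\Kf$-vector space
which obeys the chain rule $D\Phi(y)=\sum\partial_i\Phi(y)Dy_i$. Its values
on an analytic basis can be prescribed freely, and they determine it. So
there is a universal analytic derivation $d:\Kf\to\Omega$, and $d$ sends any
analytic basis of $\Kf$ to a linear basis of $\Omega$. With lemma
\ref{lem:exch}, this gives:

\begin{prop}\label{prop:jac}
A family $y$ is analytically independent if and only if the $dy_i$ are
linearly independent over $\Kf$. One has $x\in\cl y$ if and only if $dx$ is
a linear combination of the $dy_i$. In particular $\ker d=K$.
\end{prop}

We write $dE$ for the $\Kf$-span of the differentials of the elements of
$E$, and $\dim E$ for its dimension. One has
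$\sq(\Phi(y))=\Phi^\sigma(\sq y)$, where $\Phi^\sigma$ is the germ obtained
by changing $z$ into $qz$ in $\Phi$. Hence $\Omega$ is a module, with
$d\sq=\sq d$.

\paragraph{The field of formal solutions.}
Let $\NN$ be the set of $y\in\Kf$ such that $y,\sq y,\ldots,\sq^ny$ are
analytically dependent for some $n$. It contains the formal solutions of all
equations (\ref{eq:main}). By proposition \ref{prop:jac}, $y\in\NN$ if and
only if $dy$ lies in a finite submodule of $\Omega$. Therefore $\NN$ is a
closed field containing $\HH$. It is the union of the closed fields $E$ of
finite dimension which are \emph{stable}, meaning that $\sq E=E$.

\section{Linearization}

In this section $E$ is a stable closed field of finite dimension $d\ge1$.

\subsection{The levels are positive}

\paragraph{A prepared form.}
Let $u$ be an analytic basis of $E$. Then $\sq^{-1}u=G(u)$ for a germ $G$,
and $\sq^{-1}du=G'(u)\,du$. Let $P\in GL_d(\Kf)$ bring this matrix to the
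form (F1). Replacing $u$ by $P_0u$, with $P_0\in GL_d(K)$ close to $P$, we
may assume that $G'(u)=z^\delta(B+O(z))$. Taking roots of $z$ and $q$ as new
$z$ and $q$, we may also assume that only integral exponents occur.

Now put $u=p+z^Nv$. By (\ref{eq:taylor}),
$$
\sq^{-1}v=q^N\Bigl(z^{-N}\bigl(G(p)-\sq^{-1}p\bigr)+G'(p)\,v
+z^{N-\nu}R(z,v)\Bigr).
$$
When $p$ tends to $u$, $G(p)-\sq^{-1}p$ tends to $0$ and $G'(p)$ to $G'(u)$.
Choose first $N$ large, then $p$ close to $u$, and rename $q^NB$ as $B$. We
obtain an analytic basis $v\in(z\C[[z]])^d$ of $E$ such that
\begin{equation}\label{eq:prep}
\sq^{-1}v=z^\delta\bigl(Bv+zR(z,v)\bigr),\qquad\|B^{-1}\|\le1/4,
\end{equation}
with a new convergent series $R$. Vectors are given the sup norm.

\begin{prop}\label{prop:pos}
All the levels of $dE$ are positive.
\end{prop}
\Pr Split $v=(v',v'')$ according to $\delta'>0$ and $\delta''\le0$, and
split $B$ and $R$ likewise. Suppose that $v''$ is not empty. We look for an
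invariant graph $v''=\Gamma(z,v')$.

Fix $\rho$ such that $R$ is holomorphic near the closed polydisc of radius
$2\rho$. Consider the holomorphic maps $\Gamma$ on
$\{|z|<\varepsilon,\ |v'|<\rho\}$ which are bounded by $\rho$, and put
\begin{align*}
\varphi_\Gamma(z,v')&=
\bigl(z/q,\ z^{\delta'}(B'v'+zR'(z,v',\Gamma))\bigr),\\
\Theta(\Gamma)&=B''^{-1}\bigl(z^{-\delta''}\,\Gamma\circ\varphi_\Gamma
-zR''(z,v',\Gamma)\bigr).
\end{align*}
The second component of $\varphi_\Gamma$ is $O(\varepsilon)$, and it is
$O(\varepsilon)$-Lipschitz in $\Gamma$. On $|v'|<\rho/2$, all the $\Gamma$
are uniformly Lipschitz in $v'$, by Cauchy's inequalities. Moreover
$\|z^{-\delta''}\|\le1$. Hence, for $\varepsilon$ small, $\Theta$ preserves
our set of maps and is $(1/4+O(\varepsilon))$-Lipschitz. Let $\Gamma$ be its
fixed point, and let $\Pi$ be the projector $z^{-\delta''}|_{z=0}$. From
$\Gamma(0,0)=B''^{-1}\Pi\,\Gamma(0,0)$ we get $\Gamma(0,0)=0$.

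Now substitute the formal series $v$, and put $x=v''-\Gamma(z,v')$.
Subtracting the fixed point equation from (\ref{eq:prep}) gives
$z^{-\delta''}\sq^{-1}x=(B''+O(z))\,x$. If $x$ had a leading term $x_kz^k$,
we would have $x_k=q^{-k}B''^{-1}\Pi x_k$ with $k\ge1$, which is impossible.
So $v''=\Gamma(z,v')$, and this contradicts the independence of $v$. \fin

\subsection{Nonlinear solutions are functions of linear ones}

\begin{thm}\label{thm:lin}
A stable closed field of finite dimension has an analytic basis made of
holonomic series. Consequently $E=\cl{E\cap\HH}$ for every stable closed
subfield $E$ of $\NN$.
\end{thm}
\Pr All the $\delta_i$ in (\ref{eq:prep}) are now integers $\ge1$. Treat $v$
as a variable, and put
$$
\psi=Bv+zR(z,v),\qquad\varphi(z,v)=(z/q,z^\delta\psi).
$$
We shall find a free $\C\{z\}$-module of finite rank inside $\C\{z,v\}$
which is mapped into itself by $\varphi^*$ and contains a system of
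coordinates.

Give the monomial $v^m$ the weight $m\cdot\delta$, and let
$\kappa=\max\delta_i$. Let $\mathbf p$ be the column of the monomials of
weight $\le\kappa$, including $1$, and $D$ the diagonal matrix of their
weights. Call \emph{tail} a series which involves only monomials of weight
$>\kappa$. We use the Banach algebra of the series $\sum a_m(z)v^m$ with the
norm
$$
\sum_m\ \sup_{|z|<\varepsilon}|a_m(z)|\ \rho^{|m|}.
$$
Here $\rho$ is fixed and small. There is $C\ge1$, independent of
$\varepsilon\le\rho$, such that $\|\psi_i\|\le C\rho$. All the bounds below
are uniform in $\varepsilon$.

We have $\varphi^*(a\,v^m)=a(z/q)\,z^{m\cdot\delta}\psi^m$. Since $B$
commutes with $\delta$, this gives
$$
\varphi^*\mathbf p=z^D(B_1\mathbf p+z\,\mathbf r),
$$
with $B_1$ constant and invertible, and $\mathbf r$ bounded. On tails it
gives $\varphi^*=z^{\kappa+1}L$, with $\|L\|\le C^{\kappa+1}$ as soon as
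$C\varepsilon\le1$. Indeed $|m|\le m\cdot\delta$, so that
$$
\varepsilon^{m\cdot\delta-\kappa-1}C^{|m|}\le
C^{\kappa+1}(C\varepsilon)^{m\cdot\delta-\kappa-1}.
$$

For a column $\mathbf t$ of tails, decompose
$$
\mathbf r+z^{\kappa-D}L\mathbf t
=S_{\mathbf t}(z)\,\mathbf p+\mathbf s_{\mathbf t},
$$
where $S_{\mathbf t}$ is a matrix of functions of $z$ and
$\mathbf s_{\mathbf t}$ is a column of tails. Both are bounded affine
functions of $\mathbf t$, and
$$
\varphi^*(\mathbf p+\mathbf t)=
z^D\bigl((B_1+zS_{\mathbf t})\,\mathbf p+z\,\mathbf s_{\mathbf t}\bigr).
$$
For $\varepsilon$ small, the map
$\mathbf t\mapsto z(B_1+zS_{\mathbf t})^{-1}\mathbf s_{\mathbf t}$ is a
contraction of the unit ball. Its fixed point is divisible by $z$, and
$\mathbf h=\mathbf p+\mathbf t$ satisfies
$$
\varphi^*\mathbf h=z^D(B_1+zS_{\mathbf t})\,\mathbf h .
$$

Substitute the formal series $v$. Then $\varphi^*$ becomes $\sq^{-1}$, so
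$\mathbf h(z,v)$ solves a linear system with convergent coefficients. Among
its entries are series $h_i=v_i+z\,H_i(z,v)$, $1\le i\le d$, with $H_i$
convergent. Their Jacobian matrix with respect to $v$ is $I+O(z)$, so they
form an analytic basis of $E$. \fin

\paragraph{An example.}
In this proof the entry $1$ of $\mathbf p$ receives no correction, because
the contraction preserves the vanishing of the corresponding entry of
$\mathbf t$. So, if $d=1$, the generator solves an inhomogeneous linear
equation of order one. Take $y=1+z(\sq y)^2$. Then
$\sq^{-1}dy=(2z/q)\,y\,dy$, and no ramification is needed. Unless $y$
converges, we find $\cl y=\cl h$, where, after multiplying $h$ by a
convergent series, $(1-2z\sq)h\in\C(\{z\})$. By (F3), $y$ is in all cases a
convergent function of $(1-2z\sq)^{-1}1=\sum2^nq^{n(n-1)/2}z^n$.

\subsection{Holonomic series have no hidden relations}

\begin{lemma}\label{lem:growth}
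The transcendence degree of $E\cap\HH$ over $K$ is at most $d$.
\end{lemma}
\Pr Identify $E$ with the ring of germs at an analytic basis $u$, and write
$\sq^{-1}u=G(u)$. Taylor expansion at $u$ defines a map
$$
\Kf\otimes_KE\longrightarrow\Kf[[\eta]],\qquad\eta=Y-u.
$$
This map is injective. Indeed, let $\Phi_1,\ldots,\Phi_k$ be $K$-linearly
independent germs. The vectors $(\Phi_i(p))_i$, for $p$ convergent and close
to $u$, span $K^k$. If $\sum f_i\Phi_i$ has zero Taylor series, it vanishes
at all these points, so that all $f_i=0$.

The map is a morphism of modules if we let $\sq^{-1}$ send $\eta$ to
$G(u+\eta)-G(u)$. The quotient $(\eta)^j/(\eta)^{j+1}$ is then
$\operatorname{Sym}^j(dE)$. By proposition \ref{prop:pos}, its levels are at
least $j\delta_0$ for some $\delta_0>0$. Let $M\subset E$ be a finite
$K$-module with levels $\le\kappa$, where $\kappa\ge0$. For
$j>\kappa/\delta_0$, the intersection of $\Kf\otimes M$ with $(\eta)^j$ is
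zero: otherwise it would map nontrivially to some
$\operatorname{Sym}^i(dE)$ with $i\ge j$. Hence
$\dim_KM=O((1+\kappa)^d)$.

Any finite subset of $E\cap\HH$ lies in such a module $M$ containing $1$.
The products of $n$ elements of $M$ span a module with levels $\le n\kappa$,
and its dimension is therefore $O(n^d)$. So $M$ cannot contain $d+1$
algebraically independent elements. \fin

\begin{thm}\label{thm:alg}
Holonomic series which are algebraically independent over $K$ are
analytically independent.
\end{thm}
\Pr We may assume that they are finite in number. Complete them into a
transcendence basis $h$ of the $K$-algebra generated by all their shifts.
Let $E$ be the closed field generated by this algebra. An element which is
algebraic over $K(h)$ has its differential in the span of the $dh_i$, so the
$dh_i$ span $dE$. By the lemma there are at most $\dim E$ of them. Hence
they are linearly independent. \fin

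\section{Resurgence monomials and alien derivations}

\subsection{The monomials form a basis}

\paragraph{Symbols.}
Let $\SS$ be the algebra generated over $K[\lambda]$ by symbols
$e_{\delta,c}$, for $(\delta,c)\in\Q\times\C^*$, with the relations
$e_{\delta,c}\,e_{\delta',c'}=e_{\delta+\delta',cc'}$ and
$e_{0,q^\alpha}=z^\alpha$ for $\alpha\in\Q$. We put
$$
\sq\lambda=\lambda+1,\qquad\sq e_{\delta,c}=cz^\delta e_{\delta,c}.
$$
Then $\SS$ is the direct sum of the $K[\lambda]\,e_{\delta,c}$, with $c$
taken modulo $q^\Q$, and it is a union of finite modules. Let
$\hat\SS=\Kf\otimes_K\SS$ and $\nabla=\sq^{-1}-1$. To a letter
$a=(\delta,c,k)$ we attach $\tilde a=\lambda^ke_{\delta,c}$.

\begin{lemma}\label{lem:symb}
The kernel of $\nabla$ on $\hat\SS$ is $\C$. The elements $\sq^{-1}\tilde a$
form a $\C$-basis of a complement of $\nabla\SS$ in $\SS$.
\end{lemma}
\Pr As $\nabla=\sq^{-1}(1-\sq)$, we may replace $\nabla$ by $1-\sq$ and
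$\sq^{-1}\tilde a$ by $\tilde a$. On the component of $e_{\delta,c}$, the
operator $1-\sq$ acts on the leading coefficient in $\lambda$ as
$1-cz^\delta\sq$. So an invariant element lies in $\Kf[\lambda]$, and its
leading coefficient is constant. If its degree were positive, the constant
term in the equation for the next coefficient would give a contradiction.

For the second assertion, use (F3) and induction on the degree in $\lambda$.
The operator is onto on the components with $\delta\le0$; on $K[\lambda]$,
the missing constants are supplied by the $(1-\sq)\lambda^{j+1}$. If
$\delta>0$, the $\tilde a$ lying in the component of $e_{\delta,c}$ are the
$\lambda^kz^\alpha e_{\delta,c}$ with $1\le|cq^\alpha|<|q|^\delta$. This
condition confines $\alpha$ to a half-open interval of length $\delta$. \fin

\begin{thm}\label{thm:basis}
The $T_w$ form a basis of $\HH$ over $K$. Thus $\HH\simeq K\otimes\QQ$ is
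the polynomial algebra over $K$ on the $T_w$ with $w$ a Lyndon word.
\end{thm}
\Pr For $w=a_1\cdots a_r$, put
$$
V_w=\sum_{0\le n_1<\cdots<n_r}
\sq^{n_1}(\tilde a_1)\cdots\sq^{n_r}(\tilde a_r)\in\hat\SS .
$$
Then $V_\emptyset=1$ and $\nabla V_{aw}=\sq^{-1}(\tilde a)\,V_w$. Up to the
unit $\prod e_{\delta_j,c_j}$, the series $V_w$ is (\ref{eq:T}) with
$(\lambda+n_j)^{k_j}$ in place of $n_j^{k_j}$. So the families $(V_w)$ and
$(T_w)$ are related by a triangular invertible transformation over $\SS$.

Let $\VV$ be the free $\SS$-module on symbols $\mathbf v_w$, with the action
of $\sq$ defined by $\nabla\mathbf v_\emptyset=0$ and
$\nabla\mathbf v_{aw}=\sq^{-1}(\tilde a)\,\mathbf v_w$. It is a union of
finite $K$-modules, and $\mathbf v_w\mapsto V_w$ is a morphism
$\iota:\VV\to\hat\SS$.

\emph{The kernel of $\nabla$ on $\VV$ is $\C\,\mathbf v_\emptyset$.} Let
$\sum f_w\mathbf v_w$ be invariant, and suppose that the maximal length $r$
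of its words is positive. The $f_w$ with $|w|=r$ are invariant, hence
constant. For $|w'|=r-1$ we get
$\nabla f_{w'}+\sum_af_{aw'}\,\sq^{-1}\tilde a=0$. By lemma \ref{lem:symb}
all the $f_{aw'}$ vanish, a contradiction.

\emph{The operator $\nabla$ is onto on $\VV$.} Write $f\in\SS$ as
$\nabla g+\sum\gamma_a\sq^{-1}\tilde a$, with $\gamma_a\in\C$. Then
$\nabla(g\,\mathbf v_w+\sum\gamma_a\mathbf v_{aw})$ equals $f\,\mathbf v_w$
up to words shorter than $w$. We conclude by induction on $|w|$.

If $\ker\iota$ were not zero, it would contain by (F2) an element $x\ne0$
with $(1-cz^\mu\sq)x=0$. Then $e_{\mu,c}\,x$ would be invariant, hence a
nonzero multiple of $\mathbf v_\emptyset$; this is absurd. So the $V_w$, and
therefore the $T_w$, are linearly independent. They are holonomic, because
$\VV$ is a union of finite modules.

Finally, let $x\in\Kf$ be such that $(1-cz^\mu\sq)x\in\iota(\VV)$. Then
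$\nabla(e_{\mu,c}\,x)$ lies in $\iota(\VV)=\nabla\iota(\VV)$. Since the
kernel of $\nabla$ on $\hat\SS$ is $\C$, we get $x\in\iota(\VV)$. By (F2)
and induction, $\HH\subset\iota(\VV)$. But
$\iota(\VV)=(\sum KT_w)\otimes_K\SS$, and its intersection with $\Kf$ is
$\sum KT_w$. \fin

Theorems \ref{thm:lin}, \ref{thm:alg} and \ref{thm:basis} together give our
main result.

\begin{thm}\label{thm:main}
The $T_w$, for $w$ a Lyndon word, form an analytic basis of $\NN$. In other
terms, every formal solution of a nonzero analytic $q$-difference equation
can be written
$$
y=\Phi(T_{w_1},\ldots,T_{w_m})
$$
with distinct Lyndon words $w_i$ and a germ $\Phi$. The germ is unique, up
to the addition of variables on which it does not depend. Conversely, every
such expression belongs to $\NN$.
\end{thm}

\begin{cor}
The map $E\mapsto E\cap\operatorname{Frac}\HH$ is a bijection from the
stable closed subfields of $\NN$ to the stable subfields of
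$\operatorname{Frac}\HH$ which contain $K$ and are algebraically closed in
$\operatorname{Frac}\HH$.
\end{cor}
\Pr By the theorem, $d\NN$ is obtained by extension of scalars from the
K\"ahler differentials of $\operatorname{Frac}\HH$ over $K$. So analytic and
algebraic dependence agree on $\operatorname{Frac}\HH$. With theorem
\ref{thm:lin}, this shows that $S\mapsto\cl S$ is the inverse map. \fin

The intermediate fields of the nonlinear theory are thus those of the linear
Galois theory.

\subsection{Alien derivations act on nonlinear solutions}

By theorem \ref{thm:main}, every $K$-derivation of $\HH$ extends in a unique
way to an analytic derivation of $\NN$. We apply this to (\ref{eq:Delta}),
and call \emph{unpointed $q$-alien derivations} the resulting maps
$\Delta_a:\NN\to\NN$. A given $T_w$ is killed by all but finitely many of
them, so the same is true of any $y\in\NN$. We may therefore put
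$$
(\Delta_{\delta,c}\,y)(X)=\sum_{k\ge0}(\Delta_{(\delta,c,k)}y)\,X^k
\in\NN[X].
$$

\begin{thm}\label{thm:alien}
(i) The $\Delta_a$ generate a free Lie algebra $\mathcal L$ of analytic
derivations of $\NN$.\\
(ii) With $\sq$ acting on the coefficients of polynomials in $X$, one has
$$
(\Delta_{\delta,c}\,\sq y)(X)=
(cz^\delta)^{-1}\,\sq(\Delta_{\delta,c}\,y)(X-1).
$$
(iii) (Density.) For $y_1,\ldots,y_m\in\NN$, the dimension of
$\cl{y_1,\ldots,y_m}$ is the rank of the matrix
$(Dy_i)_{1\le i\le m,\ D\in\mathcal L}$. In particular, $y\in\NN$ converges
if and only if $\Delta_ay=0$ for all $a$.
\end{thm}
\Pr (i) This holds on $\QQ$, which embeds in $\NN$.

(ii) Both sides obey the same chain rule, so it is enough to take $y=T_w$.
Let $T^+_w$ be the sum (\ref{eq:T}) restricted to $n_1\ge1$. Identify the
letter $(\delta,c,k)$ with the monomial $X^k$ labelled by $(\delta,c)$. Let
$\tau$ be the linear map on words which substitutes $X-1$ for $X$ in each
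letter; it commutes with $\pi$. Put $\delta_w=\sum\delta_j$ and
$c_w=\prod c_j$. Shifting all the indices in (\ref{eq:T}) by one gives
$$
c_wz^{\delta_w}\,\sq T_w=T^+_{\tau w}.
$$
We also have $T_{aw}=T^+_{aw}+0^kT^+_w$ for $a=(\delta,c,k)$. Hence
$T^+_w=\sum_{w=w_1w_2}\chi(w_1)T_{w_2}$, for some constants $\chi(w_1)$.
This operation deletes letters on the left and (\ref{eq:Delta}) deletes them
on the right, so that $\Delta_aT^+_w=T^+_{\Delta_aw}$. Therefore
$$
(\Delta_{\delta,c}\,\sq T_w)(X)=(c_wz^{\delta_w})^{-1}
\sum T^+_{\tau w'}\ \pi(w'')(X-1),
$$
where the sum is over the $w=w'w''$ with
$(\delta_{w''},c_{w''})=(\delta,c)$. As
$T^+_{\tau w'}=c_{w'}z^{\delta_{w'}}\sq T_{w'}$, this is the announced
formula.

(iii) By proposition \ref{prop:jac}, it suffices to show that a nonzero
$\omega\in d\NN$ does not vanish on all of $\mathcal L$. The
$U_w=T_{\exp w}$, for $w$ Lyndon, also generate $\HH$ freely, so that
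$\omega=\sum f_w\,dU_w$. Let $r$ be the maximal length of a word in this
sum. A Lie element of degree $r$ kills the $U_w$ with $|w|<r$. On those with
$|w|=r$, it takes the same constant values as the corresponding Lie element
in the $\partial_a$ takes on the words $w$. Hence $\omega$ is not zero on
one of these elements. \fin

\paragraph{The bridge equation.}
By (ii), the \emph{pointed} derivation
$\dot\Delta_{\delta,c}\,y=e_{\delta,c}^{-1}\,(\Delta_{\delta,c}\,y)(-\lambda)$,
with values in $\hat\SS$, commutes with $\sq$. So, if $y$ solves
(\ref{eq:main}), then $\dot\Delta_{\delta,c}\,y$ solves the linearized
equation:
$$
\sum_{i=0}^n\partial_iF(z,y,\ldots,\sq^ny)\
\sq^i\bigl(\dot\Delta_{\delta,c}\,y\bigr)=0 .
$$

\subsection{Alien derivations and the $q$-Borel planes}

Fix $\delta\in\Q_{>0}$. We use the $q$-Borel transform
$$
\Bd\Bigl(\sum y_\alpha z^\alpha\Bigr)=
\sum y_\alpha\,q^{-\alpha(\alpha-\delta)/2\delta}\,\xi^\alpha .
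$$
For a letter $a=(\delta,c,k)$ of this level,
\begin{equation}\label{eq:borelT}
\Bd(z^\beta T_a)=q^{-\beta(\beta-\delta)/2\delta}\,\xi^\beta
\sum_{n\ge0}n^k\,(cq^{-\beta}\xi^\delta)^n .
\end{equation}
This is a rational function of a root of $\xi$, with poles of order $k+1$ at
$\xi^\delta=q^\beta/c$.

Let $\|y\|_R$ be the sum of the moduli of the terms of $\Bd y$ at $|\xi|=R$.
Let $\GG_R$ be the space where this norm is finite, and
$\GG=\bigcup_R\GG_R$. One has $K\subset\GG_R$ and
$z^\beta\GG_R=\GG_{R|q|^{\beta/\delta}}$. If $\val x,\val x'\ge N\ge0$, then
\begin{equation}\label{eq:prod}
\|xx'\|_{R|q|^{N/2\delta}}\le\|x\|_R\,\|x'\|_R .
\end{equation}
Indeed, the weight of $z^{\alpha+\beta}$ is $|q|^{-\alpha\beta/\delta}$
times the product of the weights of $z^\alpha$ and $z^\beta$, and
$\alpha\beta\ge N(\alpha+\beta)/2$ when $\alpha,\beta\ge N$.

For $y,x_i\in\GG$ and $f_i\in\Kf$, we write $y\approx\sum f_i\cdot x_i$ if,
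for every $R$, one has $y-\sum(f_i)_{<N}\,x_i\in\GG_R$ for all large $N$.
Since multiplication by $z^N$ enlarges the radius indefinitely, such
relations can be substituted into one another.

\begin{lemma}\label{lem:chain}
If $x\in\GG^m$ and $\Phi$ is a germ at $x$, then $\Phi(x)\in\GG$ and
$\Phi(x)\approx\sum\partial_i\Phi(x)\cdot x_i$.
\end{lemma}
\Pr After recentering and rescaling, we may assume that $\val x>0$ and that
$\Phi$ is a convergent series in $z^{1/\ell}$ and $Y$. Write
$$
\Phi(Y+Y')=\Phi(Y)+\sum\partial_i\Phi(Y)\,Y'_i
+\sum Y'_iY'_j\,\Phi_{ij}(Y,Y'),
$$
and substitute $Y=x_{<N}$, $Y'=x_{\ge N}$. For $R_0$ small, the norms of
$z^{1/\ell}$ and $x$ are small. By (\ref{eq:prod}) with $N=0$, the series
$\Phi(x)$ and $\Phi_{ij}(x_{<N},x_{\ge N})$ then lie in $\GG_{R_0}$, for all
$N$. By (\ref{eq:prod}) again, the last sum lies in
$\GG_{R_0|q|^{N/2\delta}}$. The first term is convergent. Finally,
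$\partial_i\Phi(x_{<N})$ is convergent and agrees with $\partial_i\Phi(x)$
up to $O(z^N)$. \fin

\begin{lemma}\label{lem:mono}
Let $w=w'b$, where $b$ is a letter of level $\ge\delta$. If this level is
$>\delta$, then $T_w\in\GG_R$ for all $R$. If it is $\delta$, then
$T_w\in\GG$ and $T_w\approx T_{w'}\cdot T_b$.
\end{lemma}
\Pr Consider a term of (\ref{eq:T}). Let $\alpha=\sum\delta_jn_j$ be its
degree, and $\beta=\alpha-\delta_rn_r$. Since $n_r$ is the largest index,
$$
\sum\delta_jn_j^2\le n_r\,\alpha=\alpha(\alpha-\beta)/\delta_r .
$$
So its coefficient is at most
$C^{\alpha+1}|q|^{\alpha(\alpha-\beta)/2\delta_r}$ in modulus, and there are
at most $C^{\alpha+1}$ terms of degree $\alpha$. This settles the case
$\delta_r>\delta$. If $\delta_r=\delta$, the terms with $\beta\ge N$ add up
to an element of $\GG_R$ for $R=C'|q|^{N/2\delta}$, with $C'>0$ independent
of $N$. The other terms add up to $(T_{w'})_{<N}\,T_b$, minus a finite
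sum. \fin

\begin{thm}\label{thm:borel}
Let $y\in\NN$ be divergent, and let $\delta$ be the least level of a letter
$a$ such that $\Delta_ay\ne0$. For the letters of this level, write
$\Delta_ay=\sum_\beta y_{a,\beta}z^\beta$. Then $\Bd y$ converges near $0$
and extends to a meromorphic function of $\xi^{1/\ell}$ in the whole plane,
for some $\ell$. Away from $0$, its polar parts are those of
$$
\sum_{a,\beta}y_{a,\beta}\ \Bd(z^\beta T_a),
$$
only finitely many terms contributing in any disc. They determine the series
$\Delta_ay$ of level $\delta$. In particular, the $q$-Gevrey order of $y$ is
exactly $1/\delta$.
\end{thm}
\Pr The common kernel $E$ of the $\Delta_a$ of level $<\delta$ is a closed
field, and it is stable by theorem \ref{thm:alien} (ii). Let
$\QQ_\delta\subset\QQ$ be spanned by the empty word and the words whose last
letter has level $\ge\delta$. This is the common kernel of the $\partial_a$
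of level $<\delta$, and it is preserved by $\log$ and $\exp$. Hence
$E\cap\HH=K\otimes\QQ_\delta$. By theorem \ref{thm:lin},
$y=\Phi(T_{w_1},\ldots,T_{w_m})$ for some nonempty words
$w_i\in\QQ_\delta$.

For $w'b\in\QQ_\delta$ and $a$ of level $\delta$, formula (\ref{eq:Delta})
shows that $\Delta_aT_{w'b}$ is $T_{w'}$ if $b=a$, and $0$ otherwise. So
lemma \ref{lem:mono} says that $T_{w_i}\approx\sum_a\Delta_aT_{w_i}\cdot T_a$,
the sum being over the letters of level $\delta$. Lemma \ref{lem:chain} and
the chain rule now give
$$
y\approx\sum_a\Delta_ay\cdot T_a .
$$
By (\ref{eq:borelT}), this is the assertion on the continuation and on the
polar parts.

It remains to see that no cancellation occurs. Fix $s\ne0$. The pairs
$(c,\beta)$ with $q^\beta/c=s$ have distinct exponents $\beta$, all in a
half-open interval of length $\delta$. The corresponding functions
$\xi^\beta$ are therefore linearly independent on the $\ell\delta$ values of
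$\xi^{1/\ell}$ such that $\xi^\delta=s$. The $y_{a,\beta}$ are thus
recovered from the polar parts, by descending induction on $k$. They are not
all zero, so $\Bd y$ has a finite radius of convergence. \fin

\section{Two applications}

\subsection{Approximation of formal solutions}

We consider an arbitrary finite system of equations (\ref{eq:main}), in
several unknowns. No relation is assumed between the number of equations and
the number of unknowns.

\begin{thm}\label{thm:artin}
Let $y\in\C[[z]]^m$ solve such a system. For every $M$, there is a solution
$y^\sharp\in(\C[[z]]\cap\NN)^m$ with $y^\sharp\equiv y$ modulo $z^M$.
\end{thm}
\Pr Adding unknowns, we write the system as $F(y,\sq y)=0$. Extract from $y$
an analytic basis $u$ of $\cl y$, of length $d$. Extract from $\sq y$ a
family $t$ such that $(u,t)$ is an analytic basis of $\cl{y,\sq y}$. Write
$y=\Phi(u)$ and $\sq u=G(u,t)$. The germs $\Phi$ and $G$ are unique, hence
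invariant under the Galois group of $\Kf$ over $\C((z))$. So they take
unramified values at unramified points.

The germ $F\bigl(\Phi(U),\Phi^\sigma(G(U,Y))\bigr)$ vanishes at $(u,t)$, so
it is zero. Consequently, every $(u^\sharp,t^\sharp)$ close to $(u,t)$ with
$\sq u^\sharp=G(u^\sharp,t^\sharp)$ gives a solution
$y^\sharp=\Phi(u^\sharp)$. If $t^\sharp$ is convergent, the $du^\sharp_i$
span a finite module, and so $y^\sharp\in\NN^m$.

Take $t^\sharp=t_{<2N}$ and $u^\sharp=u+x$, and let $A$ be the Jacobian
matrix of $G$ in $U$ at $(u,t)$. We must solve
\begin{equation}\label{eq:hensel}
\sq x-Ax=G(u+x,t^\sharp)-G(u,t)-Ax .
\end{equation}
On series of large valuation, $\sq-A$ has a $\C$-linear right inverse which
lowers valuations by a bounded amount. To see this, put
$\theta=\sq^{-1}\circ A$, so that $\sq-A=\sq(1-\theta)$. Decompose $\Kf^d$
as $\ker\theta^d\oplus\operatorname{im}\theta^d$, and apply (F1) to the
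second summand. On the first summand and on the positive levels, invert
$1-\theta$ by $\sum_{n\ge0}\theta^n$. On the negative levels use
$-\sum_{n\ge1}\theta^{-n}$. On the level $0$, invert it coefficient by
coefficient, which is possible in large degree. Averaging over the Galois
group gives a right inverse which preserves unramified series.

For $x\in z^N\C[[z]]^d$, the right hand side of (\ref{eq:hensel}) has
valuation $\ge2N-\nu$, and it raises the valuation of differences by at
least $N-\nu$. Here $\nu$ does not depend on $N$. For $N$ large, the
$z$-adic fixed point theorem provides $x$. \fin

\subsection{Different values of $q$}

Let $q_1,\ldots,q_s$ have modulus $>1$, and assume that $q_i^m\ne q_j^n$ for
$i\ne j$ and $(m,n)\in\Z^2\setminus\{0\}$. Write $\sigma_i$ and $\NN_i$ for
the corresponding operators and fields. Let $\partial=z\,d/dz$. Let $\NN_0$
be the set of the $y$ such that $y,\partial y,\ldots,\partial^ny$ are
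analytically dependent for some $n$. It contains the formal solutions of all
nonzero analytic differential equations.

\begin{thm}\label{thm:indep}
The sum $d\NN_0+d\NN_1+\cdots+d\NN_s$ is direct. In particular, divergent
series taken from distinct $\NN_i$ are analytically independent, hence
algebraically independent over $K$, and $\NN_i\cap\NN_j=K$ for $i\ne j$.
\end{thm}
\Pr For an analytic basis $(t_\iota)$ of $\Kf$, let $\partial$ act on
$\Omega$ by
$\partial(f\,dt_\iota)=(\partial f)\,dt_\iota+f\,d(\partial t_\iota)$. The
chain rule gives $\partial d=d\partial$, and the operators
$\partial,\sigma_1,\ldots,\sigma_s$ commute. Say that $\omega\in\Omega$ is
\emph{finite} for one of them if it lies in a finite dimensional subspace
stable under it. The elements of $d\NN_j$ are $\sigma_j$-finite, and those
of $d\NN_0$ are $\partial$-finite.

For $j\ge1$, the space $d\NN_j$ is stable under all the operators. Indeed,
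if $M$ is a finite $\sigma_j$-module, then so are $\sigma_i^{\pm1}M$ and
$M+\partial M$.

We claim that a nonzero $\omega\in d\NN_j$, with $j\ge1$, is finite for no
operator other than $\sigma_j$. Otherwise, it would generate under the two
operators a finite dimensional subspace $M\subset d\NN_j$. By proposition
\ref{prop:pos}, the $\sigma_j$-levels of $M$ are positive. So a generator
$x$ of $\det M$ satisfies $\sigma_jx=bx$ with $\val b\ne0$. There are two
cases.
\begin{itemize}
\item If $\sigma_ix=ax$, commutation gives
$\sigma_j(a)/a=\sigma_i(b)/b$. Hence $q_j^{\val a}=q_i^{\val b}$, against
the hypothesis.
\item If $\partial x=ax$, commutation gives $\sigma_ja-a=\partial b/b$. The
constant terms of the two sides are $0$ and $\val b$, again a
contradiction.
\end{itemize}

Now add the spaces one at a time, in the order
$d\NN_1,\ldots,d\NN_s,d\NN_0$. Suppose that an element of the new space lies
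in the direct sum of the previous ones. It is finite for the new operator.
So are its components, since each summand is stable. By the claim, they all
vanish. The last assertions follow from proposition \ref{prop:jac}. \fin

\section{Conclusion}

The reason for the contrast with differential equations can be seen in
section 3. On the directions responsible for divergence, the map
$\sq^{-1}$ contracts by \emph{positive} powers of $z$. A given level is then
a sum of levels in only finitely many ways, so only finitely many resonant
terms survive. The remaining directions carry no divergence at all.

Some questions remain open here.

\medskip\noindent
1. We defined the $\Delta_a$ on the monomials, and identified them with
polar parts in the $q$-Borel plane at the first level where the series
diverges. The description suggested in \cite{RS1} for the higher levels, by
summation paths between the levels, is not obtained. Nor have we computed
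the change of generators between our derivations and the residues of Stokes
operators of \cite{RS1}.

\medskip\noindent
2. Our theorems concern series in one variable. The transformations which
normalize a system with slopes of both signs are series in several
variables, and they may involve infinitely many levels. One would like a
completion of $\NN$ which contains them.

\medskip\noindent
3. When $q$ tends to $1$, the germ $\Phi$ of theorem \ref{thm:main} should
in general degenerate. It would be interesting to see how the nonlinear
Stokes phenomenon of the limiting differential equation arises from this
degeneration.

\end{document}
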